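\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{pty}{Property}
\newtheorem{note}{Remark}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title{Interference Alignment in Scalar MSR Codes:\\
A Short Proof of Non-Existence for $d<2k-3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A minimum storage regenerating (MSR) code allows a file to be read from any
$k$ of $n$ nodes, and allows a failed node to be rebuilt from $d$ helpers
with the least possible download. Shah, Rashmi, Kumar and Ramchandran proved
that when each helper sends a single symbol, no linear, exact-repair MSR code
exists for $k<d<2k-3$, even if only the systematic nodes need repair. We give
a short, self-contained proof of this theorem. Once the usual
interference-alignment conditions are written down, it consists of one
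factorization into three square matrices. The argument holds over every
field.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the regenerating-code model of Dimakis et al.~\cite{Dimakis}, a file of
$B$ symbols from a field $\F$ is spread over $n$ nodes, each holding $\alpha$
symbols. Any $k$ nodes must determine the file. A failed node is rebuilt by
downloading $\beta$ symbols from each of $d$ \emph{helper} nodes, and the
repair is \emph{exact} if it restores the lost symbols themselves. An MSR
code is one that meets the cut-set bound with the least storage, which means
that
\begin{equation}\label{eq:msr}
B=k\alpha, \qquad \alpha=(d-k+1)\beta .
\end{equation}

\subsection{The Scalar Case}
We are concerned with $\beta=1$, known as the scalar case, or the case of no
symbol extension. Here $\alpha=d-k+1$, so that
\begin{equation}\label{eq:regime}
d<2k-3 \quad\Longleftrightarrow\quad k\geq\alpha+3 .
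\end{equation}
If $d=k$, then $\alpha=1$ and every scalar maximum distance separable (MDS)
code qualifies. As in~\cite{Shah}, this trivial case is excluded, and
$\alpha\geq2$ from now on.

\subsection{Results of the Present Paper}
We give a new proof of the main theorem of~\cite[Section~VI]{Shah}: linear,
exact-repair MSR codes with $\beta=1$ do not exist in the
range~\eqref{eq:regime}. The theorem is obtained in its full form, in which
only systematic nodes are repaired and the helper sets are prescribed. The
necessity of interference alignment is proved along the way. The two code
constructions in~\cite{Shah} are separate results and are not treated here.

Section~\ref{sec:prior} reviews the earlier proofs, and
Section~\ref{sec:notation} fixes notation. The proof is in
Section~\ref{sec:proof}, and Section~\ref{sec:conclusion} concludes.

\section{Prior Work}\label{sec:prior}

The theorem is due to Shah, Rashmi, Kumar and
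Ramchandran~\cite{ShahITW,Shah}. The proof in~\cite{Shah} passes through five
structural properties and two corollaries. It shows that any $\alpha$ of the
repair vectors of a parity node are linearly independent, uses $\alpha$ of
them as a basis, derives a diagonal structure for the encoding matrices, and
finally combines three alignment relations.

Tamo, Wang and Bruck~\cite{TWB} showed that, at the cost of one systematic
node, all parity nodes may be assumed to use the same repair subspace. By a
further normalization, they expressed alignment as the invariance of this
subspace under the encoding matrices. Goparaju, Tamo and
Calderbank~\cite{GTC} then bounded $k$ by exhibiting linearly independent
matrices.

The simplest earlier proof known to us is that of Huang, Parampalli and
Xian~\cite[Theorem~1 and the remark after it]{HPX}, which continues this
line. Starting from the invariant-subspace formulation, they prove that the
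encoding matrices, together with the identity, are linearly independent. For
$\beta=1$ this places $(k-1)(\alpha-1)+1$ independent matrices in a space of
dimension $\alpha^2$, whence $k\leq\alpha+2$. The later bound of Alrabiah and
Guruswami~\cite{AG} is aimed at large $\beta$, and gives only
$k=O(\alpha\log\alpha)$ when $\beta=1$.

Our proof has the same starting point as that of~\cite{HPX}, namely the
alignment conditions of~\cite{Shah} and the common repair vector
of~\cite{TWB}. These are Properties~\ref{pty:norm} and~\ref{pty:align} below,
which we reprove but do not claim as new. The idea of expanding in the repair
vectors of $\alpha$ nodes comes from~\cite{Shah}. Our contribution is to
apply to this expansion the standard factorization of a sum of rank-one
matrices. That one step replaces the further normalization, the invariant
subspaces, the independence proof and the dimension count of~\cite{HPX}. It
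also makes the independence of repair vectors and the diagonal structure
in~\cite{Shah} unnecessary. Unlike the bound of~\cite{HPX}, it is specific to
$\beta=1$.

\section{Setting and Notation}\label{sec:notation}

All codes are linear: stored symbols are linear functions of the file, and
both the helpers and the replacement node perform linear operations.

Since nodes $1,\ldots,k$ determine the file and hold exactly $B$ symbols, we
may take their contents, the column vectors $u_1,\ldots,u_k\in\F^\alpha$, to
be the message. These are the \emph{systematic} nodes. As
$n\geq d+1=k+\alpha$, there are at least $\alpha$ other nodes. We fix
$\alpha$ of them, call them \emph{parity} nodes $1,\ldots,\alpha$, and
discard the rest. Parity node $m$ holds
\begin{equation}
p_m=\sum_{i=1}^{k}A_{m,i}\,u_i ,
\end{equation}
where each $A_{m,i}$ is an $(\alpha\times\alpha)$ matrix. The only repairs we
require are those of a systematic node from the $d=(k-1)+\alpha$ nodes that
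remain.

For a row vector $s$ of length $\alpha$, and $1\leq i\leq k$, define the
$(\alpha\times\alpha)$ matrix
\begin{equation}
M_i(s)=\begin{bmatrix} sA_{1,i}\\ \vdots\\ sA_{\alpha,i}\end{bmatrix}.
\end{equation}
If each parity node $m$ sends the symbol $sp_m$, the replacement node
receives $\sum_i M_i(s)u_i$. Thus $M_i(s)$ describes the contribution of node
$i$ to the download. Note that $M_i(s)$ is linear in $s$.

\section{Non-Existence of Scalar, Linear, Exact-Repair MSR Codes for
$d<2k-3$}\label{sec:proof}

\subsection{Approach}
We first attach to each systematic node $\ell<k$ a single repair vector
$s_\ell$. At most $\alpha$ nodes are needed to span all these vectors, so for
$k\geq\alpha+3$ there are two nodes to spare. We then show that if both spare
nodes can be repaired, the interference from one during the repair of the
other has full rank, and so cannot be aligned.

\subsection{Deduced Properties}

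\begin{pty}[Normalization]\label{pty:norm}
We may assume that $A_{m,k}=I$ for every $m$.
\end{pty}
\begin{IEEEproof}
Parity node $m$ and systematic nodes $1,\ldots,k-1$ determine the message.
When $u_1=\cdots=u_{k-1}=0$, they hold only $A_{m,k}u_k$, so $A_{m,k}$ is
non-singular. Let parity node $m$ store $A_{m,k}^{-1}p_m$ in place of $p_m$.
The linear combinations that it can send are unchanged.
\end{IEEEproof}

\begin{pty}[Necessity of Interference Alignment]\label{pty:align}
For each systematic node $\ell<k$, there is a row vector $s_\ell$ such that
\begin{equation}\label{eq:align}
M_\ell(s_\ell)\ \text{is non-singular},\qquad
\rank M_i(s_\ell)\leq1\quad\text{for all } i\neq\ell .
\end{equation}
\end{pty}
\begin{IEEEproof}
In the repair of node $\ell$, let parity node $m$ send $\sigma_mp_m$ and let
systematic node $i\neq\ell$ send $\tau_iu_i$, where $\sigma_m$ and $\tau_i$
are row vectors. Let $N_i$ be the $(\alpha\times\alpha)$ matrix with rows
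$\sigma_mA_{m,i}$. Exact repair means that for some square matrix $R$ and
column vectors $r_i$,
\[
u_\ell=R\sum_{i=1}^{k}N_iu_i+\sum_{i\neq\ell}r_i\tau_iu_i
\]
for every message. Comparing coefficients gives $RN_\ell=I$, and
$RN_i=-r_i\tau_i$ for $i\neq\ell$. Hence $R$ and $N_\ell$ are non-singular,
and $\rank N_i\leq1$ for $i\neq\ell$.

The vectors $\sigma_m$ are non-zero, because $N_\ell$ is non-singular. They
are proportional, because they are the rows of $N_k$. Rescale them to a
common vector $s_\ell$. This turns each $N_i$ into $M_i(s_\ell)$ without
changing its rank.
\end{IEEEproof}

\subsection{Proof of Non-Existence}

The smallest case, $[n=7,\ k=5,\ d=6]$ with $\alpha=2$, already shows the
idea. After renumbering, $s_3=as_1+bs_2$ and $s_4=a's_1+b's_2$. For
$i\in\{3,4\}$, the quadratic form $\det M_i(xs_1+ys_2)$ has no $x^2$ or $y^2$
term by~\eqref{eq:align}, so it equals $\delta_ixy$ for some scalar
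$\delta_i$. The repair of nodes $3$ and $4$ requires $\delta_3ab\neq0$ and
$\delta_4a'b'\neq0$. But aligning node $3$ during the repair of node $4$
requires $\delta_3a'b'=0$, and these three conditions are incompatible.

\begin{thm}[Shah, Rashmi, Kumar and Ramchandran]\label{thm:main}
Let $k<d<2k-3$. Over any field and for any $n$, there is no linear,
exact-repair $[n,k,d]$ MSR code with $\beta=1$. This remains true if only the
systematic nodes must be repaired, each from the other systematic nodes and
one fixed set of $\alpha$ parity nodes.
\end{thm}
\begin{IEEEproof}
Suppose that such a code exists. By~\eqref{eq:regime},
Property~\ref{pty:align} supplies $k-1\geq\alpha+2$ vectors $s_\ell$ in a
space of dimension $\alpha$. Renumber nodes $1,\ldots,k-1$ so that all these
vectors lie in the span of $s_1,\ldots,s_\alpha$.

For $i,j\in\{\alpha+1,\alpha+2\}$, write
$s_j=\sum_{\ell=1}^{\alpha}c_{j,\ell}\,s_\ell$. For $\ell\leq\alpha$,
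use~\eqref{eq:align} to write $M_i(s_\ell)=x_{i,\ell}\,y_{i,\ell}$, a column
times a row. By linearity,
\begin{equation}\label{eq:factor}
M_i(s_j)=\sum_{\ell=1}^{\alpha}c_{j,\ell}\,x_{i,\ell}\,y_{i,\ell}
=X_i\,C_j\,Y_i ,
\end{equation}
where $X_i$ has columns $x_{i,\ell}$, $Y_i$ has rows $y_{i,\ell}$, and
$C_j=\diag(c_{j,1},\ldots,c_{j,\alpha})$. All three factors are
$(\alpha\times\alpha)$ matrices.

When $i=j$, the left side of~\eqref{eq:factor} is non-singular
by~\eqref{eq:align}. So $X_i$, $C_i$ and $Y_i$ are non-singular for both
values of $i$. It follows that
$M_{\alpha+1}(s_{\alpha+2})=X_{\alpha+1}C_{\alpha+2}Y_{\alpha+1}$ has rank
$\alpha\geq2$, contradicting~\eqref{eq:align}.
\end{IEEEproof}

\begin{note}
For a code given in systematic form, the proof uses the MDS property only to
invert the $\alpha$ matrices $A_{m,k}$, and it never repairs node $k$. The
hypothesis $\beta=1$ enters in~\eqref{eq:factor}, where the coefficients
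$c_{j,\ell}$ are scalars and can be moved between $x_{i,\ell}$ and
$y_{i,\ell}$.
\end{note}

\begin{note}
The threshold is sharp for this repair requirement. It is shown
in~\cite{ShahITW} that for $d\geq2k-3$, over sufficiently large fields, there
are linear MDS codes in which each systematic node is exactly repaired with
$\beta=1$ from the other systematic nodes and $\alpha$ parity nodes.
\end{note}

\section{Conclusions}\label{sec:conclusion}

The non-existence of scalar, linear, exact-repair MSR codes for $k<d<2k-3$
follows from the alignment conditions and the single
identity~\eqref{eq:factor}. The proof also accounts for the threshold
$k=\alpha+3$. One node makes the parity nodes share a repair vector, $\alpha$
nodes span the repair vectors, and two more nodes cannot then both be
repaired.

\end{document}
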